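\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Matroid Online Matching and Vertex Cover\\ in General Arrival Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Wong proved that fractional online bipartite matching remains
$(1-1/e)$-competitive under a polymatroid constraint on the offline side, by an
algorithm that also maintains an $e/(e-1)$-competitive vertex cover. We show
that this is one case of a general law. Take any adversarial model specified by
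which kinds of edges may arrive at which stage, and let $\Gamma$ be its optimal
ratio for fractional matching with unit capacities. When the capacities are
replaced by arbitrary polymatroids, the optimal ratio is still exactly $\Gamma$.
One deterministic algorithm attains it and also maintains a
$1/\Gamma$-competitive vertex cover.

In particular, if the online vertices arrive in $K$ batches, the ratio of Wang
and Wong improves to $1-(1-1/K)^K$. We give the algorithm explicitly and show
that it is optimal for every $K$, for both matching and vertex cover. We also
obtain the optimal matching ratio, about $0.526$, when all participants arrive
online with their own polymatroids.

Our matchings are fractional. On the integral side, we disprove the conjecture
of Wang and Wong that a two-level version of \textsc{Ranking} is
$(1-1/e)$-competitive for partition matroids.
\end{abstract}

\section{Introduction}

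An advertiser who runs several related ads rarely has a separate budget for each
of them. Wang and Wong~\cite{WW16} modeled shared budgets by a monotone
submodular function $f$: the ads in a set $S$ may be shown at most $f(S)$ times
in total. Their main theorem says that this flexibility is free. When
impressions arrive one at a time, a waterfilling algorithm maintains a
fractional matching and a fractional vertex cover whose values are within a
factor $1-1/e$, just as for independent budgets.

A platform may see its input in other ways. It may buffer impressions and serve
them in a few batches, or let advertisers join in the middle of the day. With
independent budgets, each of these arrival models has its own optimal ratio and
its own algorithm. Such an algorithm does not directly apply to a polymatroid,
in which an ad has no capacity of its own and the constraint that binds it
changes over time. One might therefore expect shared budgets to be free in some
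models and costly in others.

We prove that they are free throughout a large class of models. The proof does
not examine the known algorithms, and it applies even when the optimal ratio has
not been determined.

\subsection{Our results and techniques}

An \emph{arrival model} $\A$ lists, for each stage, the kinds of edges that may
arrive in it (Section~\ref{sec:problems}). Let $\Gamma(\A)$ be its optimal ratio
for fractional matching with unit capacities.

\begin{itemize}
\item \textbf{Main theorem} (Theorem~\ref{thm:main}). For every arrival model
and arbitrary polymatroid constraints, one deterministic algorithm is
$\Gamma(\A)$-competitive for fractional matching and
$1/\Gamma(\A)$-competitive for fractional vertex cover. The matching ratio is
best possible. The main theorem of~\cite{WW16} is the case of one-sided vertex
arrivals, and Corollary~\ref{cor:models} lists further cases.
\item \textbf{Batch arrivals} (Theorem~\ref{thm:batch}). With $K$ batches, the
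optimal ratio for Matroid Online Bipartite Matching and Matroid Adwords is
$1-(1-1/K)^K>1-1/e$. The optimal ratio for Matroid Online Bipartite Vertex
Cover, fractional or randomized integral, is its reciprocal.
\item \textbf{A counterexample} (Theorem~\ref{thm:counter}). The integral
algorithm for partition matroids proposed in~\cite{WW16} has ratio at most
$e/(2e-1)<0.613$.
\end{itemize}

The main theorem rests on two ideas.

\paragraph{From any algorithm to a waterfilling rule}
We associate a system of linear inequalities with the model and a target ratio.
If it is infeasible, its Farkas multipliers describe a hard instance with unit
capacities. If it is feasible, it yields a primal-dual rule in which the state
of a vertex is a single number. Hence such rules come arbitrarily close to the
optimal ratio in every model.

\paragraph{Coupling two greedy bases}
A stage may reorder the potentials arbitrarily, which moves the algorithm to a
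different linear piece of the Lov\'asz extension. We couple the bases that
define the old and new pieces so that mass only moves to higher potentials. The
inequality for a single vertex can then be summed over the coupling.

\subsection{Previous works}

Online bipartite matching originates with Karp, Vazirani and
Vazirani~\cite{KVV90}. Tying the load of a vertex to its potential is the
primal-dual method of Buchbinder, Jain and Naor~\cite{BJN07}. The theorem
of~\cite{WW16} was extended to submodular supply on the online side by Zhang and
Conitzer~\cite{ZC20}, to values and costs by Hathcock et al.~\cite{HJPSZ24}, and
to concave objectives with diminishing returns by Patton~\cite{Patton26}; see
also Kesselheim et al.~\cite{KMPS26}. These results concern one-sided arrivals
and have ratio $1-1/e$. Some of them allow free disposal, which we do not treat.

For ordinary capacities, Feng and Niazadeh~\cite{FN21} found the ratio
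$1-(1-1/K)^K$ using one convex program per batch. Our level functions in
Section~\ref{sec:batch} are the inverses of their polynomials. The same constant
appears in the martingale inequality of Hill and Kertz~\cite{HK83}, and our hard
instances use the up-or-zero martingales familiar from such inequalities. Other
models with known optimal ratios include general vertex
arrivals~\cite{WW15,Tang26}, edge arrivals~\cite{GKMSW19}, two batches of
edges~\cite{LS20} and $3$-uniform hypergraphs~\cite{BKK24}. Banerjee et
al.~\cite{BDK26} prove a different universality property of waterfilling, across
objectives for one-sided arrivals.

\paragraph{Organization}
Section~\ref{sec:pre} defines the problems and proves the coupling lemma.
Section~\ref{sec:ordinary} extracts a waterfilling rule from any algorithm for
unit capacities, and Section~\ref{sec:matroid} runs the rule on polymatroids.
Section~\ref{sec:batch} treats batches and Section~\ref{sec:counter} gives the
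counterexample. Open problems are in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:pre}

A \emph{polymatroid} on a finite set $E$ is a monotone submodular function
$f:2^E\to\R_{\ge0}$ with $f(\emptyset)=0$. Write $X(S)=\sum_{e\in S}X_e$ and
\[
P(f)=\{X\in\R^E_{\ge0}: X(S)\le f(S)\ \ \forall S\subseteq E\},\qquad
B(f)=\{g\in P(f):g(E)=f(E)\}.
\]
The symbols $\circ,\vee,\wedge$ denote the coordinatewise product, maximum and
minimum. Functions of one variable act on vectors coordinatewise.

\subsection{Problem statements}\label{sec:problems}

Fix a set of \emph{sides}. A \emph{template} is a pair $(w,b)$, where $w>0$ is a
value and $b$ is a nonnegative vector indexed by the sides, with finite nonempty
support. An \emph{arrival model} $\A$ specifies a set $\A_t$ of templates for
each stage $t=1,2,\dots$. The algorithm knows the model.

An \emph{instance} has finitely many edges. Each edge $e$ has a stage $t$ and a
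template $(w_e,(b_{je})_j)\in\A_t$. Each side $j$ has a polymatroid $f_j$ on
$E_j=\{e:b_{je}>0\}$. In stage $t$ the algorithm sees all edges of that stage,
together with the restriction of each $f_j$ to the edges seen so far.

\begin{itemize}
\item \textbf{Matching.} Fix $x_e\ge0$ when $e$ arrives, keeping
$(b_{je}x_e)_{e\in E_j}\in P(f_j)$ for all $j$. The \emph{value}
$\sum_e w_ex_e$ is to be maximized.
\item \textbf{Vertex cover.} Maintain nondecreasing potentials $y_{je}\ge0$ with
$\sum_j b_{je}y_{je}\ge w_e$ for every edge seen. The \emph{cost}
$\sum_j\hat f_j(y_j)$ is to be minimized, where $\hat f_j$ is the Lov\'asz
extension.
\end{itemize}

An instance is \emph{ordinary} if each $E_j$ is partitioned into classes, called
the vertices of side $j$, and $f_j(S)$ is the number of classes that $S$ meets.
The matching constraints then say that each vertex has load at most $1$. We
define $\Gamma(\A)$ as the supremum of the competitive ratios of randomized
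matching algorithms on ordinary instances. Ratios are taken against the
fractional offline optimum and an oblivious adversary.

\paragraph{The problems of Wang and Wong}
Take sides $L,R_1,R_2,\dots$, and let stage $t$ have the single template
$w=b_L=b_{R_t}=1$. Given a polymatroid $f$ on the offline vertices, let $f_L(S)$
be the value of $f$ on the offline endpoints of $S$, and let $R_t$ consist of
the $t$-th online vertex. The matching problem is then Matroid Online Bipartite
Matching (MOBM). If each vertex takes the largest potential among its edges, the
cover problem becomes fractional Matroid Online Bipartite Vertex Cover (MOBVC),
with the same cost. Allowing all templates with $b_L=w$ and $b_{R_t}=1$ gives
fractional Matroid Adwords.

\subsection{The Lov\'asz extension}

For $y\in\R^E$ let $\hat f(y)=\max_{g\in B(f)}\ip gy$, and let $B(f,y)$ be the
set of maximizers. The \emph{greedy vector} of an ordering $e_1,\dots,e_n$ of
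$E$ has entries $f(\{e_1,\dots,e_i\})-f(\{e_1,\dots,e_{i-1}\})$. We use the
following standard facts~\cite{Fujishige05}.

\begin{itemize}
\item $B(f,y)$ is the convex hull of the greedy vectors of the orderings along
which $y$ is nonincreasing. Hence $B(f,y)\subseteq B(f,q(y))$ for nondecreasing
$q$, with equality if $q$ is strictly increasing on the entries of $y$.
\item $\hat f$ is convex and nondecreasing, and
$\hat f(y\vee y')+\hat f(y\wedge y')\le\hat f(y)+\hat f(y')$.
\item For $y\ge0$ we have $\hat f(y)=\int_0^\infty f(\{e:y_e>s\})\,ds$, and
$\ip Xy\le\hat f(y)$ for all $X\in P(f)$.
\end{itemize}

The next lemma is a polymatroid form of the classical Jordan--H\"older
correspondence between two chains of flats.

\begin{lemma}[coupling]\label{lem:coupling}
Let $g\in B(f,y)$ and $g'\in B(f,y')$. There is $\gamma:E\times E\to\R_{\ge0}$
with $\sum_e\gamma(d,e)=g_d$ and $\sum_d\gamma(d,e)=g'_e$, such that
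\[
\gamma(d,e)>0\quad\Longrightarrow\quad y_d\ge y_e\ \text{ and }\ y'_e\ge y'_d .
\]
\end{lemma}

\begin{proof}
By taking convex combinations, we may assume that $g$ and $g'$ are greedy
vectors. Let their orderings be $d_1,\dots,d_n$ and $e_1,\dots,e_n$, with
prefixes $A_i$ and $B_k$. Put
\[
\gamma(d_i,e_k)=f(A_i\cup B_{k-1})+f(A_{i-1}\cup B_k)
-f(A_i\cup B_k)-f(A_{i-1}\cup B_{k-1}).
\]
This is nonnegative by submodularity and monotonicity. The sum over $k$
telescopes to $f(A_i)-f(A_{i-1})$, and the sum over $i$ to $f(B_k)-f(B_{k-1})$.
The expression vanishes if $e_k\in A_{i-1}$ or $d_i\in B_{k-1}$. If neither
holds, then $y_{d_i}\ge y_{e_k}$ and $y'_{e_k}\ge y'_{d_i}$.
\end{proof}

\subsection{Duality and rounding}\label{sec:rounding}

\begin{lemma}[weak duality]\label{lem:weak}
The value of a matching is at most the cost of any vertex cover.
\end{lemma}

\begin{proof}
$\sum_ew_ex_e\le\sum_j\sum_eb_{je}x_ey_{je}\le\sum_j\hat f_j(y_j)$.
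\end{proof}

For MOBVC we use the rounding of~\cite{WW16}. Draw one uniform $\tau\in(0,1)$.
Select each offline vertex once its potential reaches $\tau$, and each online
vertex once its potential reaches $1-\tau$. This maintains an integral cover
whose expected cost is at most the fractional cost.

\section{Online Matching with Unit Capacities}\label{sec:ordinary}

The goal of this section is to replace an arbitrary algorithm for ordinary
instances by the following object.

\begin{definition}\label{def:rule}
A \emph{waterfilling rule of ratio $\Gamma>0$} consists of two families of
functions for each side $j$.
\begin{itemize}
\item The \emph{prices} $p_{jt}:[0,\infty)\to[0,\infty)$, for $t\ge1$, are
continuous, strictly increasing and unbounded.
\item The \emph{levels} $\lambda_{jt}:[0,\infty)\to[0,1]$, for $t\ge0$, are
continuous and nondecreasing, and $\lambda_{jt}\ge\lambda_{j,t-1}$. If a
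template of $\A_t$ uses side $j$, then $\lambda_{jt}(y)>0$ for $y>0$.
\end{itemize}
For every $t$ and $(w,b)\in\A_t$ they satisfy
\begin{gather}
\textstyle\sum_jb_j\,p_{jt}(y_j)\ge w\ \Longrightarrow\ \sum_jb_jy_j\ge\Gamma w,
\tag{W1}\label{W1}\\
p_{jt}(y')\bigl(\lambda_{jt}(y')-\lambda_{j,t-1}(y)\bigr)\ge y'-y
\quad\text{if } b_j>0,\ \ y\le y',\ \ p_{jt}(y')\le w/b_j .
\tag{W2}\label{W2}
\end{gather}
\end{definition}

Think of a vertex with potential $y$ in stage $t$ as having given up a fraction
$\lambda_{jt}(y)$ of its capacity, and as charging $p_{jt}(y)$ per unit.
Condition~\eqref{W1} says that an edge with no profit left is approximately
covered. Condition~\eqref{W2} says that the revenue of a vertex pays for the
increase in its potential.

\subsection{A linear system}

A \emph{chain} consists of stages $t_1<\dots<t_r$ and prices
$0<a_1\le\dots\le a_r$. Its \emph{weights} are $\omega_i=1/a_i-1/a_{i+1}\ge0$,
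where $1/a_{r+1}=0$.

\begin{lemma}\label{lem:system}
Suppose that some algorithm is $\Gamma$-competitive on the ordinary instances of
$\A$. Then there are nondecreasing functions
$\varphi_{jt}:(0,\infty)\to[0,\infty)$ such that
\begin{align}
\textstyle\sum_jb_j\varphi_{jt}(a_j)&\ge\Gamma w
&&\text{if }(w,b)\in\A_t\text{ and }\textstyle\sum_jb_ja_j\ge w,
\tag{C1}\label{C1}\\
\textstyle\sum_i\omega_i\,\varphi_{jt_i}(a_i)&\le1
&&\text{for every side $j$ and every chain.}
\tag{C2}\label{C2}
\end{align}
In particular, chains of length one give $\varphi_{jt}(a)\le a$.
\end{lemma}

\begin{proof}
Replacing $\varphi_{jt}(a)$ by $\inf_{a'\ge a}\varphi_{jt}(a')$ preserves both
conditions, so we may ignore monotonicity. Suppose that there is no solution.
Each variable $\varphi_{jt}(a)$ ranges over $[0,a]$, so by compactness a finite
subsystem has no nonnegative solution. Index its constraints~\eqref{C1} by
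tuples $c=(t,w,b,(a_j)_j)$, and its constraints~\eqref{C2} by pairs $\sigma$ of
a side and a chain.

Farkas' lemma gives multipliers $\mu_c,\nu_\sigma\ge0$ with two properties.
First,
\begin{equation}\label{eq:farkas}
\Gamma\sum_c\mu_cw_c>\sum_\sigma\nu_\sigma .
\end{equation}
Second, $D(j,t,a)\le S(j,t,a)$ for every variable $\varphi_{jt}(a)$. Here $D$ is
the coefficient of that variable in the $\mu$-combination of~\eqref{C1}, and $S$
is its coefficient in the $\nu$-combination of~\eqref{C2}.

\emph{The instance.} Let $N$ be large and let $T$ be the last stage in the
subsystem. For each $\sigma$ create $\lceil N\nu_\sigma/a_1\rceil$ vertices on
its side $j$. Each such vertex $u$ independently draws a price process
$\xi_1(u),\dots,\xi_T(u)$. The process starts at $a_1$ and changes only in
stages $t_2,\dots,t_r$. In stage $t_{i+1}$ it moves from $a_i$ to $a_{i+1}$ with
probability $a_i/a_{i+1}$, and otherwise to $0$, where it stays. This is a
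martingale. Give $u$ the \emph{label} $(j,t_i,a_i)$, where $i$ is the last index
with $\xi_{t_i}(u)>0$. This index equals $i$ with probability $a_1\omega_i$.

For each $c=(t,w,b,(a_j)_j)$, consider all ways to choose one vertex $u_j$ with
$\xi_t(u_j)=a_j$ from each side $j$ in the support of $b$. Each choice arrives
in stage $t$ as an edge with template $(w,b)$. The result is a random ordinary
instance of $\A$.

\emph{The online value.} An edge $e$ of stage $t$ has
$w_e\le\sum_jb_{je}\xi_t(u_j)$. The decision $x_e$ depends only on the prices up
to stage $t$ and on the algorithm's coins, so
$\E[x_e\xi_t(u_j)]=\E[x_e\xi_T(u_j)]$. Every vertex has load at most $1$.
Therefore
\[
\E\sum_ew_ex_e\le\sum_u\E\,\xi_T(u)=N\sum_\sigma\nu_\sigma+O(1).
\]

\emph{The offline value.} Fix $\eta>0$. With probability tending to $1$, each
label $(j,t,a)$ is carried by at least $(1-\eta)N\,S(j,t,a)$ vertices. In that
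event, spread mass $(1-\eta)N\mu_c$ uniformly over those edges of $c$ in which
every $u_j$ has label $(j,t,a_j)$. A vertex with label $(j,t,a)$ receives load
at most $D(j,t,a)/S(j,t,a)\le1$. So this is a matching, of value
$(1-\eta)N\sum_c\mu_cw_c$.

For small $\eta$ and large $N$, the two bounds and~\eqref{eq:farkas} contradict
$\Gamma$-competitiveness.
\end{proof}

\subsection{From the linear system to a rule}

\begin{theorem}\label{thm:rule}
Every arrival model $\A$ has a waterfilling rule of each positive ratio below
$\Gamma(\A)$.
\end{theorem}

\begin{proof}
Fix $0<\Gamma<\Gamma(\A)$ and $\varepsilon\in(0,1)$, and take $\varphi$ from
Lemma~\ref{lem:system}. We construct a rule of ratio
$\Gamma'=\Gamma(1-\varepsilon)/(1+\varepsilon)$. The construction treats each
side separately, so we omit $j$.

\emph{Prices.} Let $\psi_t(0)=0$ and, for $a>0$,
\[
\psi_t(a)=\frac{1-\varepsilon}{\varepsilon}\int_1^{1+\varepsilon}
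\frac{\varphi_t(sa)}{1+\varepsilon}\,ds+\varepsilon\,2^{-t}a .
\]
This function is continuous, strictly increasing and unbounded. For each $s$ the
family $\varphi_t(sa)/s$ satisfies~\eqref{C2}, by scaling the prices in a chain.
So does the family $2^{-t}a$, because $\omega_ia_i\le1$. Since $\psi$ is at most
an average of these families, it satisfies~\eqref{C2}. Also
$\psi_t\ge\frac{1-\varepsilon}{1+\varepsilon}\varphi_t$, so $\psi$
satisfies~\eqref{C1} with ratio $\Gamma'$. By continuity this remains true when
some $a_j$ are zero. Hence the prices $p_t=\psi_t^{-1}$ satisfy~\eqref{W1}.

\emph{Levels.} For a chain $\sigma$ and $y\ge0$ let
\[
V(\sigma,y)=\sum_i\omega_i\,\bigl(\psi_{t_i}(a_i)-y\bigr)^+ .
\]
Let $\rho_t(y)$ be the supremum of $V(\sigma,y)$ over all chains, including the
empty one, whose stages exceed $t$. Then $\rho_t\in[0,1]$ by~\eqref{C2}, and
$\rho_t(y)$ is nonincreasing in both $t$ and $y$. It is a finite, convex and
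lower semicontinuous function of $y\in[0,\infty)$, hence continuous. Put
$\lambda_t=1-\rho_t$.

Let $0\le y\le y'$ with $y'>0$, and let $a=p_t(y')>0$. We claim that
\begin{equation}\label{eq:rho}
\rho_{t-1}(y)\ge\rho_t(y')+\frac{y'-y}{a}.
\end{equation}
Take a chain $\sigma$ whose stages exceed $t$. Deleting an index with
$\psi_{t_i}(a_i)\le y'$ does not decrease $V(\sigma,y')$, so assume that there
is none. If $\sigma$ is nonempty and $a_1<a$, then
\[
V(\sigma,y)=V(\sigma,y')+\frac{y'-y}{a_1}\ge V(\sigma,y')+\frac{y'-y}{a}.
\]
Otherwise prepend stage $t$ and price $a$ to $\sigma$. The new chain $\sigma^+$
has $V(\sigma^+,y)=V(\sigma,y')+(y'-y)/a$. This proves~\eqref{eq:rho}.

Inequality~\eqref{eq:rho} gives~\eqref{W2}, the case $y'=0$ being trivial. With
$y=0$ it also gives $\lambda_t(y')\ge y'/a>0$.
\end{proof}

\section{Matroid Online Matching and Vertex Cover}\label{sec:matroid}

We now show that a waterfilling rule keeps its ratio on arbitrary polymatroids.
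Fix a rule of ratio $\Gamma$.

\subsection{The algorithm}

Throughout, $E_j$ and $f_j$ refer to the edges seen so far. Each side keeps
potentials $y_j\in\R_{\ge0}^{E_j}$ and a \emph{reserved load}
$X_j\in\R_{\ge0}^{E_j}$, which may exceed the actual load. We will show that
after stage $t$,
\begin{equation}\label{eq:invariant}
(b_{je}x_e)_{e\in E_j}\ \le\ X_j\ \le\ \lambda_{jt}(y_j)\circ g_j
\qquad\text{for some } g_j\in B(f_j,y_j).
\end{equation}

Define
\[
Q_{jt}(a)=\int_{p_{jt}(0)}^a\lambda_{jt}\bigl(p_{jt}^{-1}(s)\bigr)\,ds ,
\]
extended linearly with slope $\lambda_{jt}(0)$ to the left of $p_{jt}(0)$. This
function is convex, nondecreasing and continuously differentiable. If side $j$
is used in stage $t$, it is strictly increasing on $[p_{jt}(0),\infty)$.

\begin{algorithm}[ht]
\caption{\textsc{Waterfilling}}\label{alg}
\For{each stage $t$}{
Let $J$ be the set of sides used by the new edges\;
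Extend $y_j$ and $X_j$ by zeros to the new edges\;
For $j\in J$, let $c_j$ be the largest $w_e/b_{je}$ over new edges $e\in E_j$\;
Find an optimal solution with $\pi_j\le p_{jt}(y_j)\vee c_j$ of the convex program
\[
\begin{array}{rl}
\min & \sum_{j\in J}\bigl(\hat f_j(Q_{jt}(\pi_j))-\ip{X_j}{\pi_j}\bigr)\\[3pt]
\text{s.t.} & \sum_jb_{je}\pi_{je}\ge w_e\quad\text{for each new edge } e,\\[3pt]
& \pi_j\ge p_{jt}(y_j)\quad\text{for each } j\in J
\end{array}
\]
together with multipliers $x_e$ and bases $g'_j$ as in Lemma~\ref{lem:kkt}\;
Match each new edge $e$ to the extent $x_e$\;
For $j\in J$, set $y_j\leftarrow p_{jt}^{-1}(\pi_j)$ and then
$X_j\leftarrow\lambda_{jt}(y_j)\circ g'_j$\;
Report the vertex cover $y/\Gamma$\;
}
\end{algorithm}

\subsection{Primal-dual analysis}

Fix a stage $t$ and assume that~\eqref{eq:invariant} holds for $t-1$. It still
holds after the extension by zeros, with the new edges unmatched. Indeed, the new
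edges have the smallest possible potential, so they can be appended to each
ordering that defines $g_j$. Below, $y_j,X_j,g_j$ denote these extended vectors,
and primes denote the values after the stage.

\begin{lemma}[the stage is well defined]\label{lem:kkt}
The program has an optimal solution with $\pi_j\le p_{jt}(y_j)\vee c_j$ for all
$j\in J$. For such a solution let $y'_j=p_{jt}^{-1}(\pi_j)$. There are
$x_e\ge0$ for the new edges and $g'_j\in B(f_j,y'_j)$ with the following
properties. Let $X'_j=\lambda_{jt}(y'_j)\circ g'_j$, and let
$\Delta_{je}=b_{je}x_e$ for new edges and $\Delta_{je}=0$ for old ones. Then
\begin{enumerate}
\item[(a)] $X'_{je}\ge X_{je}+\Delta_{je}$, with equality if $y'_{je}>y_{je}$;
\item[(b)] $\sum_{e\text{ new}}w_ex_e=\sum_{j\in J}\ip{\Delta_j}{\pi_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_j(\pi)=\hat f_j(Q_{jt}(\pi))-\ip{X_j}\pi$. This is the maximum of finitely
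many differentiable convex functions, one for each greedy vector. Hence
\begin{equation}\label{eq:subgradient}
\partial H_j(\pi)=\{Q_{jt}'(\pi)\circ g-X_j:\ g\in B(f_j,Q_{jt}(\pi))\}.
\end{equation}
Put $\bar\pi_j=p_{jt}(y_j)\vee c_j$. As $Q_{jt}(\bar\pi_j)$ is a nondecreasing
function of $y_j$, the vector $Q'_{jt}(\bar\pi_j)\circ g_j-X_j$ is a subgradient
at $\bar\pi_j$. It is nonnegative by~\eqref{eq:invariant}, because
$Q'_{jt}(\bar\pi_j)\ge\lambda_{jt}(y_j)\ge\lambda_{j,t-1}(y_j)$. So
$H_j(\pi_j\vee\bar\pi_j)\ge H_j(\bar\pi_j)$ for every $\pi_j$, and
\[
H_j(\pi_j\wedge\bar\pi_j)\le H_j(\pi_j)+H_j(\bar\pi_j)-H_j(\pi_j\vee\bar\pi_j)
\le H_j(\pi_j).
\]
Replacing $\pi_j$ by $\pi_j\wedge\bar\pi_j$ also preserves feasibility, since a
lowered coordinate is still at least $c_j$ and at least $p_{jt}(y_{je})$. The
feasible points below $\bar\pi$ form a nonempty compact set, so one of them is
optimal for the whole program.

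The objective is finite and convex and the constraints are linear, so Lagrange
multipliers exist. Let $x_e$ be the multiplier of the constraint for $e$, and
let $z_j\ge0$ be the multipliers of the lower bounds. Since
$B(f_j,Q_{jt}(\pi_j))=B(f_j,y'_j)$, stationarity and~\eqref{eq:subgradient} give
$X'_j-X_j=\Delta_j+z_j$ for some $g'_j\in B(f_j,y'_j)$. Complementary slackness
for $z$ gives (a), and for $x$ it gives (b).
\end{proof}

\begin{lemma}[feasibility]\label{lem:feasible}
After stage $t$, the invariant~\eqref{eq:invariant} holds, $x$ is a matching and
$y/\Gamma$ is a vertex cover.
\end{lemma}

\begin{proof}
For $j\in J$ the invariant follows from (a) and the definition of $X'_j$. For
$j\notin J$ it follows from $\lambda_{jt}\ge\lambda_{j,t-1}$. Levels are at most
$1$, so the load on side $j$ is dominated by a point of $B(f_j)$ and lies in
$P(f_j)$. Potentials never decrease, and the new edges are covered
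by~\eqref{W1}.
\end{proof}

The next lemma is the heart of the analysis. It lifts~\eqref{W2} from one vertex
to a whole polymatroid.

\begin{lemma}[revenue pays for the cover]\label{lem:revenue}
For every $j\in J$ we have
$\ip{\Delta_j}{\pi_j}\ge\hat f_j(y'_j)-\hat f_j(y_j)$.
\end{lemma}

\begin{proof}
Omit $j$, and let $U=\{e:y'_e>y_e\}$. By (a) and~\eqref{eq:invariant},
\[
\ip\Delta\pi\ge\sum_{e\in U}\pi_e(X'_e-X_e)
\ge\sum_{e\in U}\pi_e\lambda_t(y'_e)g'_e-\sum_{d\in U}\pi_d\lambda_{t-1}(y_d)g_d .
\]
Let $\gamma$ be the coupling of $g$ and $g'$ from Lemma~\ref{lem:coupling}. The
right side equals $\sum_{d,e}\gamma(d,e)\,h(d,e)$, where
\[
h(d,e)=\mathbf 1[e\in U]\,\pi_e\lambda_t(y'_e)
-\mathbf 1[d\in U]\,\pi_d\lambda_{t-1}(y_d).
\]
If $\gamma(d,e)>0$, then
\[
y'_e\ \ge\ y'_d\ \ge\ y_d\ \ge\ y_e .
\]
We claim that $h(d,e)\ge y'_e-y_d$ for each such pair. If $e\notin U$, the four
numbers are equal, so $d\notin U$ and both sides are zero. If $e\in U$, then
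$\pi_e>p_t(y_e)$, and hence $\pi_e\le c_j$. Thus~\eqref{W2} applies to
$y_d\le y'_e$. Using also $\pi_d\le\pi_e$,
\[
h(d,e)\ge p_t(y'_e)\bigl(\lambda_t(y'_e)-\lambda_{t-1}(y_d)\bigr)\ge y'_e-y_d .
\]
Finally,
$\sum_{d,e}\gamma(d,e)(y'_e-y_d)=\ip{g'}{y'}-\ip gy=\hat f(y')-\hat f(y)$.
\end{proof}

\begin{corollary}\label{cor:alg}
After every stage of Algorithm~\ref{alg}, the value of the matching is at least
$\Gamma$ times the cost of the reported vertex cover.
\end{corollary}

\begin{proof}
Sum Lemma~\ref{lem:revenue} over sides and stages and use
Lemma~\ref{lem:kkt}(b). The value is at least
$\sum_j\hat f_j(y_j)=\Gamma\sum_j\hat f_j(y_j/\Gamma)$.
\end{proof}

\begin{theorem}[main theorem]\label{thm:main}
Let $\A$ be an arrival model with $\Gamma(\A)>0$. There is a deterministic
online algorithm that, on every instance with arbitrary polymatroids, maintains
a matching and a vertex cover with
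\[
\text{value}\ \ge\ \Gamma(\A)\cdot\text{cost}.
\]
It is $\Gamma(\A)$-competitive for matching and $1/\Gamma(\A)$-competitive for
vertex cover. No randomized matching algorithm has a better ratio.
\end{theorem}

\begin{proof}
Let $\Gamma_n$ increase to $\Gamma(\A)$. By Theorem~\ref{thm:rule},
Lemma~\ref{lem:feasible} and Corollary~\ref{cor:alg}, there is an algorithm with
value at least $\Gamma_n$ times cost. Freeze each reported potential $y_{je}$ at
the end of the stage of $e$, and truncate it at $w_e/b_{je}$. This keeps the
cover feasible and does not raise its cost.

Each output of these algorithms now lies in a compact interval determined by the
input seen so far. Take the limit of each output along a fixed nonprincipal
ultrafilter on $n$. The limit depends only on that input, so it defines an
online algorithm. Feasibility and the inequality between value and cost pass to
the limit. Both ratios then follow from Lemma~\ref{lem:weak}. The last statement
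holds because ordinary instances are a special case.
\end{proof}

The limit is unnecessary when a rule of ratio exactly $\Gamma(\A)$ is available,
as it is in Section~\ref{sec:batch}.

\subsection{Applications}

\begin{corollary}\label{cor:models}
With an arbitrary polymatroid on every side, the optimal ratios for fractional
matching in the following models are as shown. In each case the reciprocal is
achievable for fractional vertex cover. All values and nonzero coefficients
equal $1$.
\begin{center}
\begin{tabular}{lll}
\hline
Model & Sides used by an edge of stage $t$ & Ratio\\
\hline
One-sided arrivals & $L$ and $R_t$ & $1-1/e$\\
All participants arrive online & $V_t$ and one $V_s$ with $0\le s<t$
& $\Gamma^*\approx0.526$\\
Two offline polymatroids & $L_1$, $L_2$ and $R_t$ & $(e-1)/(e+1)$\\
Edge arrivals & $L$ and $R$ & $1/2$\\
Two batches of edges & $L$ and $R$, with $t\le2$ & $2/3$\\
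\hline
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
In an ordinary instance, vertices that arrive in the same stage can be processed
one at a time, and repeated edges can be ignored. So $\Gamma(\A)$ is the optimal
ratio for fractional matching in the corresponding classical model. This ratio
is $1-1/e$ for one-sided arrivals~\cite{KVV90} and $\Gamma^*$ for general vertex
arrivals (the algorithm is in~\cite{WW15}; for optimality see~\cite{Tang26}). It
is $(e-1)/(e+1)$ for vertex arrivals in $3$-uniform hypergraphs, with tripartite
hard instances~\cite{BKK24}. For bipartite graphs it is $1/2$ under edge
arrivals~\cite{GKMSW19} and $2/3$ for two batches of edges~\cite{LS20}. Now
apply Theorem~\ref{thm:main}.
\end{proof}

\section{Matroid Online Bipartite Matching in the Batch Arrival Model}
\label{sec:batch}

Suppose that the online vertices arrive in at most $K$ batches, with $K$ known.
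This is the model of Section~\ref{sec:problems} restricted to stages $t\le K$,
where side $R_t$ now holds the whole $t$-th batch. Let
\[
\delta=(1-1/K)^K .
\]

\begin{theorem}\label{thm:batch}
With $K$ batches, Algorithm~\ref{alg} with the rule below is
$(1-\delta)$-competitive for fractional MOBM and Matroid Adwords. It is
$1/(1-\delta)$-competitive for MOBVC, also after randomized rounding. The
fractional guarantees remain valid when each batch has its own polymatroid. Both
ratios are best possible for every $K\ge1$.
\end{theorem}

\subsection{An explicit rule}

On side $R_t$, use the price $p(y)=y$. Let its level be $0$ before stage $t$ and
$1$ from stage $t$ on. On side $L$, write $q=\min\{1,y+\delta\}$ and use
\[
p_t(y)=y+\delta,\qquad
\lambda_t(y)=\begin{cases}
1-(K-t)\bigl(1-q^{1/(K-t)}\bigr),& 0\le t<K,\\
1,& t\ge K.
\end{cases}
\]

\begin{lemma}\label{lem:batchrule}
This is a waterfilling rule of ratio $1-\delta$.
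\end{lemma}

\begin{proof}
A template has $b_L=w$ and $b_{R_t}=1$. If $w(y_L+\delta)+y_{R_t}\ge w$, then
$wy_L+y_{R_t}\ge(1-\delta)w$, which is~\eqref{W1}. On side $R_t$,
condition~\eqref{W2} reads $y'\ge y'-y$.

On side $L$, condition~\eqref{W2} concerns only prices $q\le q'\le1$. It is
trivial if $q'=0$, and otherwise says that
\begin{equation}\label{eq:amgm}
\lambda_t(y')-\lambda_{t-1}(y)\ge1-q/q' .
\end{equation}
For $t=K$ the left side is $1-q$, so this holds. For $k=K-t\ge1$ it is
equivalent to
\[
k\,(q')^{1/k}+q/q'\ge(k+1)\,q^{1/(k+1)},
\]
which is the AM--GM inequality. Taking $y=y'$ in~\eqref{eq:amgm} shows that
$\lambda_t\ge\lambda_{t-1}$. Since $\lambda_0(0)=0$ and $\lambda_0(y)>0$ for
$y>0$, the remaining requirements follow.
\end{proof}

With Corollary~\ref{cor:alg} and Section~\ref{sec:rounding}, this proves the
guarantees in Theorem~\ref{thm:batch}.

\subsection{Optimality}

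Both bounds are trivial for $K=1$. Let $K\ge2$ and $r=1-1/K$.

\begin{lemma}
No matching algorithm has ratio $\Gamma>1-\delta$, even on ordinary instances
with $w=1$.
\end{lemma}

\begin{proof}
This is due to~\cite{FN21}, and it also follows quickly from
Lemma~\ref{lem:system}. Since $\varphi_{R_t,t}(a)\le a$, condition~\eqref{C1}
gives $\varphi_{Lt}(a)\ge a-(1-\Gamma)$ for $0<a\le1$. Consider the chain with
price $a_t=r^{K-t}$ in stage $t=1,\dots,K$. It has $\sum_t\omega_ta_t=1+r$ and
$\sum_t\omega_t=r^{1-K}$. So~\eqref{C2} gives $1+r-(1-\Gamma)r^{1-K}\le1$, that
is, $1-\Gamma\ge r^K$.
\end{proof}

\begin{lemma}
No algorithm for MOBVC has ratio below $1/(1-\delta)$.
\end{lemma}

\begin{proof}
We use the classical discrete ski rental instance. There is one offline vertex,
of cost $K$. Batch $t$ consists of $n_t$ of its neighbors, where $n_t=1$ for
$t<K$ and $n_K=K$. After each of the first $K-1$ batches, the input continues
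with probability $r$. The expected optimum is
$\sum_{t=1}^Kr^{t-1}=K(1-\delta)$.

Fix a deterministic algorithm. Let $y_t$ be the offline potential after batch
$t$, with $y_0=0$. The expected cost is at least
\[
\sum_{t=1}^Kr^{t-1}\bigl(K(y_t-y_{t-1})+n_t(1-y_t)\bigr)=K,
\]
because the coefficient of every $y_t$ is zero. Averaging gives the same bound
for randomized algorithms.
\end{proof}

This completes the proof of Theorem~\ref{thm:batch}.

\section{Integral Matching for Partition Matroids}\label{sec:counter}

For integral MOBM on a partition matroid, Wang and Wong~\cite[Section 6]{WW16}
proposed the following algorithm. Order the parts at random, order the vertices
inside each part at random, and match each arrival to its first available
neighbor. They conjectured that this removes the small bid assumption from their
$1-1/e$ guarantee.

\begin{theorem}\label{thm:counter}
The competitive ratio of this algorithm is at most $e/(2e-1)<1-1/e$.
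\end{theorem}

\begin{proof}
Fix $h\ge2$ and $\varepsilon>0$. In the $h\times h$ triangular graph, the $i$-th
arrival is adjacent to vertices $i,\dots,h$. Let $\beta h$ be the expected size
of the matching that \textsc{Ranking} finds there. Then $0<\beta<1$, and
$\beta\to1-1/e$ as $h\to\infty$~\cite{KVV90}. Put
\[
c=\int_0^1\frac{dz}{1-\beta z},\qquad s=\lceil(1+\varepsilon)cn/h\rceil .
\]
All asymptotics below are for $n\to\infty$.

The offline side has a \emph{pool} of $n$ singleton parts, and $s$
\emph{gadgets}, each a part of size and capacity $h$. For each gadget in turn,
$h$ vertices arrive. They form a triangular graph with the gadget and are also
adjacent to the entire pool. At the end, $n$ vertices arrive that are adjacent
exactly to the pool. The optimum is $sh+n$.

Generate the order of the parts from independent uniform ranks in $[0,1]$.
Condition on the pool ranks $\theta_1<\dots<\theta_n$. We may assume that
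$|\theta_i-i/n|\le n^{-1/3}$ for all $i$, as this holds with probability
$1-o(1)$. The pool is used up in order of rank.

Suppose that $i\le n-h$ pool vertices are matched when a gadget begins. If the
gadget's rank is below $\theta_{i+1}$, the algorithm runs \textsc{Ranking}
inside it and sends the remaining arrivals to the pool. If its rank exceeds
$\theta_{i+h}$, all $h$ arrivals go to the pool. So the expected number of pool
vertices taken is at least
\[
(1-\beta)h\,\theta_{i+1}+h(1-\theta_{i+h})=h(1-\beta i/n)-o(1).
\]
The potential $\Psi(i)=\int_0^i dz/(1-\beta z/n)$ is convex, so its expected
increase during the gadget is at least $h-o(1)$. Its increments are bounded
independently of $n$, and $\Psi(n)=cn$. Since $sh\ge(1+\varepsilon)cn$, Azuma's
inequality shows that, with probability $1-o(1)$, fewer than $h$ pool vertices
remain after the gadgets.

The algorithm therefore matches at most $sh+o(n)$ vertices in expectation, and
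its ratio is at most $(1+\varepsilon)c/(1+(1+\varepsilon)c)$. Let
$\varepsilon\to0$ and $h\to\infty$. Then $c\to e/(e-1)$, and the bound tends to
$e/(2e-1)$.
\end{proof}

\section{Discussion and Future Research}\label{sec:discussion}

We leave three questions open.

\begin{itemize}
\item \textbf{Integral MOBM.} We have not removed the small bid assumption.
Theorem~\ref{thm:counter} rules out one algorithm, but another may achieve
$1-1/e$ for every matroid. Does Theorem~\ref{thm:main} have an integral
analogue?
\item \textbf{Free disposal and deadlines.} In our models, an edge is decided
for good in the stage in which it appears. Are polymatroids still free when
decisions can be revoked or postponed?
\item \textbf{Explicit rules.} Given a rule, Algorithm~\ref{alg} solves one
convex program per stage. For a general model, however, we only prove that a
good rule exists. Our proofs show that $\Gamma(\A)$ is the supremum of the
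ratios for which the linear system~\eqref{C1}--\eqref{C2} is feasible. In which
other models can this system be solved in closed form?
\end{itemize}

\end{document}
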